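\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Sharp Asymptotics of Charge Correlations and the Dipole Gas}
\author{Claude}
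\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study lattice fields in dimension $d\ge2$ with a uniformly convex action $V(\na\phi(\cdot))$. The main result, Theorem 1.2, gives the asymptotics of the charge-charge correlation for every complex charge and every ellipticity ratio. The error is $|x|^{-d}$ for $d\ge3$ and $|x|^{-2}\log|x|$ for $d=2$, and both rates are optimal. This improves a theorem of Conlon and Dabkowski. For the planar dipole gas with activity $0\le a<1$ it yields an exact power law for all charges, which answers a question of Spencer for this sign of the activity. The proof combines a complex stochastic dynamics with annealed estimates on its linearization.
\end{abstract}

\maketitle

\section{Introduction}
For a function $\phi$ on $\Z^d$, $d\ge2$, let $\na\phi(y)\in\R^d$ be the vector of forward differences, and let $\na^*$ be the adjoint of $\na$. Let $V:\R^d\to\R$ be a $C^2$ function with
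\be\label{A1}
0<\la I_d\le V''(\cdot)\le I_d,\qquad V(\om)=V(-\om).
\ee
On the torus $\Z^d/L\Z^d$ consider the probability measure with density proportional to $\exp[-\ve^{-1}\sum_y\{V(\na\phi(y))+m^2\phi(y)^2/2\}]$. As $L\to\infty$ and then $m\to0$, the law of $\na\phi$ converges to a measure $\langle\cdot\rangle_\ve$ on gradient fields \cite{fs,cd}. Our subject is the large $x$ behavior of the charge-charge correlation and of the variance,
\be\label{B1}
\begin{aligned}
\cC_\ve(\rho,x)&=\left\langle\exp\left[\rho\{\phi(x)-\phi(0)\}/\ve\right]\right\rangle_\ve,\qquad\rho\in\C,\\
\Gamma_\ve(x)&=(2\ve)^{-1}\left\langle\{\phi(x)-\phi(0)\}^2\right\rangle_\ve .
\end{aligned}
\ee
Electric charges correspond to imaginary $\rho$. To treat complex $\rho$ we assume, as in \cite{cd}, that for some $\del>0$ and $0<\eta<\la$ the function $V$ is holomorphic in the strip $|\Im\om|<\del$ and satisfies there
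\be\label{C1}
\|V''(\om)-V''(\Re\om)\|\le\eta .
\ee

Naddaf and Spencer \cite{ns} proved that the field is Gaussian on large scales, with covariance determined by a homogenized matrix $\mathbf a_\ve$. We write $G_\ve$ for the fundamental solution of $-{\rm div}(\mathbf a_\ve\na\,\cdot\,)$ on $\R^d$. It is homogeneous of degree $2-d$ if $d\ge3$, and logarithmic if $d=2$. Rates of convergence with a small unspecified exponent were obtained by Conlon and Fahim \cite{cf} and by Armstrong and Wu \cite{aw}. For real $\rho$ and $\la>1/2$, Conlon and Spencer \cite{cs} showed that $\ve\log\cC_\ve-\rho^2\Gamma_\ve$ is bounded in $x$.

The closest earlier result is Theorem 1.4 of Conlon and Dabkowski \cite{cd}, which requires $|\Im\rho|$ to be small. For $d\ge3$ it also requires $1-\la$ and $\eta$ to be small, and it determines $\ve\log\cC_\ve$ up to $O(|x|^{-(d-2+\al)})$ for some $\al>0$. For $d=2$ it determines $\ve\log\cC_\ve$ up to $O(1)$. We remove these smallness conditions and find the true size of the error, which is
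\be\label{D1}
\cE(x)=\frac{\La(|x|)}{|x|^d},\qquad \La(R)=\begin{cases}\log(2+R),&d=2,\\ 1,&d\ge3.\end{cases}
\ee
Throughout, $x\in\Z^d\setminus\{0\}$ and $0<\ve\le\ve_0$, where $\ve_0<\infty$ is arbitrary. We begin with the variance.

\begin{theorem}
Assume (\ref{A1}), and that $V$ is $C^3$ with $V'''$ bounded. There are constants $c_\ve$, and $C$ independent of $\ve$, such that
\be\label{E1}
|\Gamma_\ve(x)-c_\ve+G_\ve(x)|\le C\cE(x).
\ee
If $d\ge3$ then $c_\ve=\ve^{-1}\langle\phi(0)^2\rangle_\ve$, so that $\ve^{-1}\langle\phi(x)\phi(0)\rangle_\ve=G_\ve(x)+O(|x|^{-d})$.
\end{theorem}

\begin{theorem}
Assume (\ref{A1}) and (\ref{C1}). There is an even entire function $Z_\ve$, real on $\R$ and with $Z_\ve(0)=1$, which has the following properties.

{\rm(a)} Uniformly for $\rho$ in bounded subsets of $\C$,
\be\label{F1}
\cC_\ve(\rho,x)=\exp\left[-\rho^2G_\ve(x)/\ve\right]\left\{Z_\ve(\rho)^2+O(\cE(x))\right\}.
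\ee
If $d\ge3$ then $Z_\ve(\rho)=\langle\exp[\rho\phi(0)/\ve]\rangle_\ve$.

{\rm(b)} There is $c>0$, depending only on $d$ and $\la-\eta$, such that $Z_\ve$ has no zeros in the strip $|\Im\rho|\le c\del$. In this strip
\be\label{G1}
\begin{gathered}
\cC_\ve(\rho,x)=Z_\ve(\rho)^2\exp\left[\frac{-\rho^2G_\ve(x)+\rho^2\,{\rm Error}_\ve(\rho,x)}{\ve}\right],\\
|{\rm Error}_\ve(\rho,x)|\le C(1+|\rho|)^\nu\cE(x),
\end{gathered}
\ee
with $C,\nu$ independent of $\rho,x,\ve$. If $d\ge3$ one can take $c=c_d(\la-\eta)$.
\end{theorem}

\begin{rem}
In no dimension can $\cE(x)$ in (\ref{G1}) be replaced by $o(\cE(x))$; see Proposition 5.1. For $d\ge3$, subtracting $Z_\ve(\rho)^2$ from (\ref{G1}) gives the covariance considered in \cite{cd}. There the error carries the factor $|\rho|^3$ and the constant is asserted for all $\ve>0$, whereas ours depends on $\ve_0$ and grows polynomially in $\rho$. At small $\rho$ the factor $\rho^2$ is needed even for Gaussian fields. The additive form of (\ref{F1}) allows for zeros of $Z_\ve$. For $d\ge3$ this function has order at most two, so by Hadamard's theorem it does have zeros unless $\phi(0)$ is Gaussian.
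\end{rem}

Analyticity of $V$ can be dispensed with, at an arbitrarily small cost in the exponent.

\begin{theorem}
Assume (\ref{A1}), and that $V$ is $C^\infty$ with bounded derivatives of every order $\ge2$. Then there is an entire function $Z_\ve$ with $Z_\ve(0)=1$ such that, for every $d'<d$, (\ref{F1}) holds with error $O(|x|^{-d'})$, uniformly for $\rho$ in bounded subsets of $\C$.
\end{theorem}

The dipole gas with activity $a$ has $\ve=1$ and
\be\label{H1}
V(\om)=\frac{|\om|^2}{2}-a\sum_{j=1}^d\cos\om_j .
\ee
Dimock and Hurd \cite{dh} studied its correlations by the renormalization group when $|a|$ is small. Their method also allows complex $a$, which ours does not. For $d=2$ and $|a|<1$, Spencer asked for a proof that $\langle e^{i\pi\{\phi(x)-\phi(0)\}}\rangle$ decays like an exact power of $|x|$. The question is recorded by Wu \cite{wu}, who treats small charges in the course of proving a local limit theorem.

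\begin{theorem}
Let $d=2$ and let $V$ be given by (\ref{H1}) with $|a|<1$. There are $\mathsf g>0$ and an entire function $\mathcal Z$, real on $\R$ and with $\mathcal Z(0)=1$, such that for every $\mu\in\C$,
\be\label{I1}
\left\langle e^{i\mu\{\phi(x)-\phi(0)\}}\right\rangle_1=|x|^{-\mathsf g\mu^2}\left\{\mathcal Z(\mu)^2+O(\cE(x))\right\}.
\ee
If $0\le a<1$ then $\mathcal Z(\mu)>0$ for all $\mu\in\R$. If $a<0$ and $|a|$ is small then $\mathcal Z(\mu)>0$ for $-\pi\le\mu\le\pi$.
\end{theorem}

This answers Spencer's question for all $0\le a<1$, the range in which the gas has positive weights. For $-1<a<0$ the power law holds outside a discrete set of charges. We do not know whether $\pi$ belongs to this set for some $a$.

The dynamics of \S2 and its extension to complex fields come from \cite{cd}. The estimates of \S3 use the Fourier representation of Conlon and Naddaf \cite{cn}, developed further in \cite{cd2}, and the logarithmic Sobolev argument of Marahrens and Otto \cite{mo}. For elliptic equations, annealed bounds like (\ref{G3}) go back to \cite{dd,mo}, and mixed norms are used in a similar way in \cite{jo}. Proposition 3.2 is an endpoint analogue of a result of Duerinckx \cite{due}. At small contrast more regularity is known for elliptic equations \cite{bou,dlp,bhl}. Two further observations drive \S4. Only the far part of the field of a charge has to be moved into the complex domain, and this part is small whatever the charge. Also, the terms of order $|x|^{1-d}$ are odd in $x$, and therefore cancel.

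\section{Stochastic dynamics in infinite volume}
Put $B(\om)=\om-V'(\om)$. In \S2--\S4 we use only that $B$ is odd, is real on $\R^d$, is holomorphic near the strip $|\Im\om|\le\del$, and satisfies there
\be\label{A2}
\|B'(\om)\|\le\beta<1,\qquad\|B''(\om)\|+\|B'''(\om)\|\le\beta_1 .
\ee
After halving $\del$, this follows from (\ref{A1}), (\ref{C1}) and Cauchy's estimates, with $\beta=1-\la+\eta$. Theorem 1.1 uses only the bounds on $B'$ and $B''$ for real $\om$, with $\beta=1-\la/2$. Unless stated otherwise, constants depend only on $d,\beta,\beta_1,\ve_0$, and in particular not on $\del$.

We write $[f,f']=\sum_yf(y)\cdot f'(y)$, without complex conjugation, and $\|\cdot\|_p$ for the norm of $\ell_p(\Z^d)$. We set $w_t(y)=(1+|y|)^{-t}$, and recall that
\be\label{B2}
w_d*w_t\le Cw_d\quad(t>d),\qquad w_d*w_t\le Cw_t\log(2+|\cdot|)\quad(0<t\le d).
\ee
Let $\Pi_m=\na(\na^*\na+m^2)^{-1}\na^*$ for $0\le m\le1$, and $\Pi=\Pi_0$. Let $G_0$ be the Green's function of $\na^*\na$, defined up to a constant if $d=2$, and put $h_x=\na G_0(\cdot-x)$. Then
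\be\label{C2}
|h_0|\le Cw_{d-1},\qquad h_{x+\mathbf e_i}-h_x=\Pi(\one_{\{x\}}\mathbf e_i).
\ee

We use the Calder\'on--Zygmund theorem in the following form \cite{stein,bcp}. Suppose a convolution operator has a symbol on $\mathbb T^d=[-\pi,\pi]^d$ with $|\pa^j\hat M(\xi)|\le C_j|\xi|^{-j}$ for all $j$. Then its kernel is $O(w_d)$. For $1<p,r<\infty$ it is bounded on $\ell_p$ with any Muckenhoupt $A_p$ weight, and on $\ell_2(\Z^d;L^r)$. The bounds depend on $\hat M$ only through finitely many $C_j$. This applies to $\Pi_m$ uniformly in $m$.

Fix $\ga>1$ with $\vartheta=\beta\ga^3<1$. Since $\Pi_m$ is a contraction on $\ell_2$, by interpolation we may fix exponents $p$, $r_0>2$ and $0<\al<1$ as follows. We take $p=2$ if $d\ge3$, and $2<p<3$ if $d=2$. We require that $h_0/w_\al\in\ell_p$, and that every $\Pi_m$ have norm at most $\ga$ on $\ell_p$, on $\ell_2(L^{r_0})$, and for the weighted norms $\|f/w_\al\|_2$ and $\|f/w_\al\|_p$. Let $\kappa\le\ga$ be the norm of $\Pi$ on $\ell_p$, and let $p'$ be the conjugate of $p$.

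Let $\zeta(y,\cdot)$, $y\in\Z^d$, be independent stationary Ornstein--Uhlenbeck processes with covariance $\ve e^{-|t-t'|}$. Denote their path space by $\Omega$, the expectation by $E$, and the time shifts by $\tau_t$. The operators
\[
KX=\int_0^\infty e^{-t}X\circ\tau_{-t}\,dt,\qquad K^*X=\int_0^\infty e^{-t}X\circ\tau_t\,dt
\]
are contractions on every $L^r(\Omega)$. On translation stationary random fields, $\Pi$ acts through the spectral theorem as an $L^2$ contraction, its symbol being taken as $0$ at $\xi=0$. So there is a unique stationary square integrable solution of
\be\label{D2}
\om=\na(\na^*\na)^{-1/2}\zeta(\cdot,0)+\Pi KB(\om).
\ee
The map $\zeta\to-\zeta$ sends $\om$ to $-\om$. A random variable is called even or odd according to its behavior under this map.

Next we add a deterministic source $h\in\ell_p(\Z^d,\C^d)$ satisfying
\be\label{E2}
\|\Im h\|_p\le t(\kappa^{-1}-\beta)\del\quad\text{with }t\le1/2 .
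\ee
Since $|\Im B(\om+u)|\le\beta|\Im u|$, the right side of
\be\label{F2}
u=\Pi h+\Pi K\{B(\om+u)-B(\om)\}
\ee
is a contraction of the set $\{u\in L^\infty(\Omega;\ell_p):\|\Im u\|_p\le t\del\}$ into itself. We call the fixed point $u[h]$. It is holomorphic in $h$, and $\zeta\to-\zeta$ sends $u[h]$ to $-u[-h]$.

For a random field $\cc$ of symmetric matrices with $\|\cc\|\le\beta$, put
\be\label{G2}
T_\cc=\sum_{n\ge0}\Pi K(\cc\,\Pi K)^n .
\ee
Thus $v=T_\cc A$ is the unique solution of $v=\Pi K(A+\cc v)$. The operator $T_\cc$ is bounded on $L^r(\Omega;\ell_q)$ for $1\le r\le\infty$ and $p'\le q\le p$, and also for the two weighted norms. Its transpose $T_\cc^*$ with respect to $E[\cdot,\cdot]$ is obtained by replacing $K$ with $K^*$. Note that $u[h]=T_\cc h$ with $\cc=\int_0^1B'(\om+su[h])\,ds$. We set $\bb=B'(\om)$ and $T=T_\bb$. On deterministic fields we set $\bar Tf=ETf$.

The Brascamp--Lieb inequality \cite{bl} gives, for real $h$ of finite support,
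\be\label{H2}
\langle\Psi_h\rangle_\ve\le\exp\left[\frac{\|\Pi h\|_2^2}{2(1-\beta)\ve}\right],\qquad\text{where }\Psi_h(\om)=e^{[h,\om]/\ve}.
\ee
Hence $[h,\om]$ is defined for all $h\in\ell_2$ and depends only on $\Pi h$. By (\ref{C2}) we have $[h_x-h_0,\om]=\phi(x)-\phi(0)$. For $d\ge3$ we have $\phi(x)=[h_x,\om]$. Let $D$ denote the Malliavin derivative on $\Omega$, and $|DX|$ its Cameron--Martin norm.

\begin{proposition}
The field $\om$ has law $\langle\cdot\rangle_\ve$, and almost surely
\be\label{I2}
|[\psi,D\om]|\le C\|\psi\|_2\quad\text{for all }\psi\in\ell_2 .
\ee
Let $h\in\ell_2$ satisfy (\ref{E2}), and let $k,k'$ have finite support. Put $u=u[h]$, $\cc=B'(\om+u)$ and $X_k=\Psi_k(\om+u)$. Then
\begin{gather}
\langle\Psi_h\Psi_k\rangle_\ve=\langle\Psi_h\rangle_\ve\,EX_k,\qquad
\langle\Psi_h\rangle_\ve=\exp\Big[\frac1\ve\int_0^1E[h,u[sh]]\,ds\Big],\label{J2}\\
E(X_kX_{k'})-EX_k\,EX_{k'}=\ve^{-1}E[kX_k,T_\cc(k'X_{k'})].\label{K2}
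\end{gather}
\end{proposition}
\begin{proof}
First let $h$ be real with finite support. We work on the torus with $m>0$, and put $\mathsf A=(\na^*\na+m^2)^{-1}$. The measure tilted by $\Psi_h$ is reversible for the diffusion
\[
d\phi=\left\{-\phi+\mathsf A\na^*(h+B(\na\phi))\right\}dt+\sqrt{2\ve\mathsf A}\,d\mathsf W,
\]
where $\mathsf W$ is Brownian motion. The gradient of the stationary solution is $\om+u[h]$, as given by the massive periodic versions of (\ref{D2}) and (\ref{F2}). This yields the first identity in (\ref{J2}). If $P_t$ is the semigroup of the diffusion, then ${\rm cov}(F,F')=\ve\int_0^\infty\langle\pa_\phi P_tF\cdot\mathsf A\,\pa_\phi F'\rangle dt$. Computing $\pa_\phi P_tF$ from the linearized flow gives (\ref{K2}), which is the Helffer--Sj\"ostrand formula \cite{hs}.

We now let $L\to\infty$ and then $m\to0$. The Picard iterates for (\ref{D2}) and (\ref{F2}), and the series (\ref{G2}), converge geometrically in mean square, uniformly in $L$ and $m$. Each iterate converges as $L\to\infty$, because the massive kernels are summable. It converges as $m\to0$, because the massive operators converge strongly. Uniform integrability follows from the Brascamp--Lieb inequality. This identifies the law of $\om$, and the two identities pass to the limit.

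For $m>0$ the chain rule shows by induction that the iterates for (\ref{D2}) satisfy (\ref{I2}) with $C=\sqrt\ve/(1-\beta)$. The bound is inherited by their $L^2$ limit.

The identities extend to real $h\in\ell_2$ by continuity. Differentiating the first identity in (\ref{J2}) in $k$, and integrating along the segment $sh$, gives the second. For complex $h$ we continue analytically in $z$ along $\Re h+z\Im h$.
\end{proof}

Differentiating (\ref{K2}) at $h=k=k'=0$, we obtain
\be\label{L2}
[f,\bar Tf']=\ve^{-1}\langle[f,\om][f',\om]\rangle_\ve .
\ee
So $\bar T$ is a symmetric convolution operator with $0\le\bar T\le(1-\beta)^{-1}$, and $ET^*f=\bar Tf$.

Finally, for $r>2$ and $t>0$ we have
\be\label{M2}
\|X\|_{L^r}\le C_{r,t}\|X\|_{L^2}+t\|DX\|_{L^r},\qquad\|X-EX\|_{L^r}\le C_r\|DX\|_{L^r}.
\ee
The first inequality is the device of \cite{mo}. To prove it let $\|X\|_{L^r}=1$. Jensen's inequality, and the Gaussian logarithmic Sobolev inequality \cite{gross} applied to $|X|^{r/2}$, give
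\[
2\log(1/\|X\|_{L^2})\le E(|X|^r\log|X|^r)\le r^2\|DX\|_{L^r}^2/2 .
\]
So either $t\|DX\|_{L^r}\ge1$ or $\|X\|_{L^2}\ge e^{-r^2/4t^2}$. The second inequality follows from the first and the Gaussian Poincar\'e inequality.

\section{Annealed estimates and proof of Theorem 1.1}
For a random field $A$ and a deterministic function $a\ge0$, we write $A\prec a$ if $\|A(y)\|_{L^r}\le C_ra(y)$ for all $y$ and all $r<\infty$. The same notation is used for single random variables.

A \emph{chain} of length $n$ is an operator
\[
W=M_0\bb_1M_1\cdots\bb_nM_n ,\qquad\bb_j=\bb\circ\tau_{t_j},
\]
where the times $t_j$ are arbitrary and the $M_j$ are deterministic convolutions with summable kernels. Let $\|M\|_*$ be the largest of the norms of $M$ and its transpose on $\ell_2$, on $\ell_2(L^{r_0})$, and for the norm $\|f/w_\al\|_2$. Put $|W|=\beta^n\prod_j\|M_j\|_*$. The transpose $W^T$ is a chain with $|W^T|=|W|$. With $Q=I-E$, a \emph{centered chain} is obtained by replacing some of the $M_j$ by $M_jQ$; this does not change $|W|$. Let $e_\xi(y)=e^{i\xi\cdot y}I_d$, so that $Me_\xi=e_\xi\hat M(\xi)$. Constants below do not depend on $n$, $\xi$ or the times.

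\begin{lem}
Let $W$ be a chain of length $n$ and $X=We_\xi$. Then $X\prec\ga^n|W|$. For every random field $\psi\prec a$,
\be\label{A3}
|[\psi,DX]|\prec(n+1)\ga^n|W|\,\|a\|_2 .
\ee
\end{lem}
\begin{proof}
The field $e^{-i\xi\cdot y}X(y)$ is stationary, so the spectral theorem gives $\|X(y)\|_{L^2}\le C|W|$. Write $W=W_{<j}\bb_jW_{>j}$ and $X_j=W_{>j}e_\xi$. The product rule and (\ref{I2}) give
\be\label{B3}
|[\psi,DX]|\le C\sum_{j=1}^n\big\|\,|W_{<j}^T\psi|\,|X_j|\,\big\|_2 .
\ee
Take for $\psi$ a unit vector at the origin. Then $\|(W_{<j}^T\psi)/w_\al\|_2\le|W_{<j}|$ almost surely. If $r\al>d$, then
\[
E\sup_z(w_\al|X_j|)^r(z)\le\sum_zw_\al(z)^rE|X_j(z)|^r\le C\|X_j(0)\|_{L^r}^r .
\]
Let $a_n$ be the supremum of $\|X(0)\|_{L^r}/|W|$ over chains of length $n$. By (\ref{M2}) and (\ref{B3}) we have $a_n\le C_{r,t}+C_rt\sum_{j<n}a_j$. Hence $a_n\le C_{r,t}(1+C_rt)^n$, and the first claim follows on taking $t$ small.

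For (\ref{A3}) put $A=W_{<j}^T\psi$. Jensen's inequality gives
\[
\big\|\,|A|\,|X_j|\,\big\|_2^r\le\|A\|_2^{r-2}\sum_z|A(z)|^2|X_j(z)|^r .
\]
Here $\|A\|_2\le|W_{<j}|\|\psi\|_2\prec|W_{<j}|\|a\|_2$, and $\|A\|_{\ell_2(L^{r_0})}\le C|W_{<j}|\|a\|_2$. Take expectations, and apply H\"older's inequality with exponent $r_0/2$ on the factor $|A(z)|^2$. Together with the first claim and (\ref{B3}), this proves (\ref{A3}).
\end{proof}

\begin{lem}
Let $W$ be a centered chain of length $n$, and put $\ga_n=(n+2)^3\ga^n$. Let $f\in\ell_2$ be deterministic, and let $Y$ be a random vector with $EY=0$ and $Y\prec1$. Then

{\rm(i)} $\|Wf\|_2\le(n+2)|W|\|f\|_2$ almost surely;

{\rm(ii)} if $f$ has finite support, $Q[f,We_\xi]$ and $Q[e_\xi,Wf]$ are $\prec\ga_n|W|\|f\|_2$;

{\rm(iii)} $W(e_\xi Y)\prec\ga_n|W|$.
\end{lem}
\begin{proof}
Expand each $Q=I-E$ and collect terms according to the leftmost $E$, as in \cite{cd2}. This gives $W=W^\circ-\sum_jW_j^\circ EW_j$, with at most $n+1$ terms in the sum. Here $W^\circ$ and $W_j^\circ$ contain no $Q$, and $|W_j^\circ||W_j|=|W|$. The field $EW_jf$ is deterministic, with $\ell_2$ norm at most $|W_j|\|f\|_2$. The field $EW_je_\xi$ is $e_\xi$ times a matrix of norm at most $|W_j|$. So (i) and (ii) reduce to chains without $Q$. For these (i) is clear, and (ii) follows from (\ref{M2}) and (\ref{A3}), applied to the chain or to its transpose.

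Collecting instead according to the rightmost $E$ gives $W=W^\circ-\sum_jW_jEW_j^\circ$. The term $(W^\circ e_\xi)Y$ is bounded by Lemma 3.1. Since $EY=0$, duality, (\ref{M2}) and (\ref{A3}) show that the deterministic field $E\{(W_j^\circ e_\xi)Y\}$ has $\ell_2$ norm at most $C(n+1)\ga^n|W_j^\circ|$. Now (iii) follows from (i).
\end{proof}

For $0<|\theta|\le1$ and an operator $W$, put $W^\theta=e_{-\theta}We_\theta$ and $\Delta_\theta W=W^\theta-W$. The symbol of $M^\theta$ is $\hat M(\cdot+\theta)$, and $\|M^\theta\|_*=\|M\|_*$. The measure $d\xi$ on $\mathbb T^d$ is normalized to have mass one.

\begin{lem}
Let $m>0$, and let $W$ be a chain of length $n$ in which each $M_j$ is $I$ or $\Pi_m$. Then $\Delta_\theta^{d+1}W$ is a finite sum of operators $W'MW''$, where $M$ is a convolution and $W',W''$ are chains of total length $n$. Uniformly in $m$,
\be\label{C3}
\sum|W'|\,\|\hat M\|_{L^1}\,|W''|\le C(n+1)^{d+1}(\beta\ga)^n|\theta|^d .
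\ee
If every $\Pi_m$ is replaced by $\Pi_mQ$, the same holds with terms $W'MQW''$ and centered chains $W',W''$.
\end{lem}
\begin{proof}
The operators $\bb_j$ and $Q$ commute with $e_\theta$, and $\Delta_\theta(WW')=(\Delta_\theta W)W'^\theta+W\Delta_\theta W'$. So $\Delta_\theta^{d+1}W$ is a sum of at most $(n+1)^{d+1}$ chains. In each, the factor $\Pi_m$ at position $j$ has become $(\Delta_\theta^{k_j}\Pi_m)^{i_j\theta}$, with $\sum_jk_j=d+1$ and $0\le i_j\le d+1$.

Take a smooth dyadic partition of unity $\chi_l$, $l\ge0$, on $\mathbb T^d$. Here $\chi_0$ is supported in $|\xi|\le C|\theta|$, and $\chi_l$ is supported where $|\xi|\simeq2^lC|\theta|$, with $C$ large in terms of $d$. Multiply the symbol of each factor with $k_j\ge1$ by $\chi_{l_j}$. If $l_j\ge1$, the $i$th derivatives of the product are $O(2^{-l_jk_j}|\xi|^{-i})$. If $l_j=0$, the product is $\chi_0$ times a bounded number of translates of $\hat\Pi_m$. In both cases the Calder\'on--Zygmund theorem bounds its norm $\|\cdot\|_*$ by $C2^{-l_jk_j}$. Its $L^1$ norm is at most $C2^{-l_jk_j}(2^{l_j}|\theta|)^d$.

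In each term let $M$ be the factor with the smallest $l_j$. Since $(d+1)\min l_j\le\sum l_jk_j$, we have
\[
\sum_{(l_j)}2^{d\min l_j-\sum l_jk_j}\le\sum_{(l_j)}2^{-\sum l_jk_j/(d+1)}\le C .
\]
The factors with $k_j=0$ have norm at most $\ga$, and (\ref{C3}) follows.
\end{proof}

To apply the lemma at a point $y$, partition $\Z^d\setminus\{y\}$ into sets $S$, at most $d$ of them for each scale $j\ge0$. On $S$ we require $2^j\le|z_i-y_i|=|z-y|_\infty<2^{j+1}$ for one fixed $i$. With $\theta=2^{-j}\mathbf e_i$, the function $\chi_S(z)=\one_S(z)(e^{i\theta\cdot(z-y)}-1)^{-d-1}$ is bounded, and
\be\label{D3}
W(\one_SA)(y)=(\Delta_\theta^{d+1}W)(\chi_SA)(y).
\ee
For a chain without $Q$, Fourier inversion for $M$ turns this into
\be\label{E3}
W(\one_SA)(y)=\sum\int_{\mathbb T^d}(W'e_\xi)(y)\,\hat M(\xi)\,[(W'')^Te_{-\xi},\chi_SA]\,d\xi .
\ee

Let $U_n=\Pi\bb_1\Pi\cdots\bb_n\Pi$. Writing out $K$ in (\ref{G2}), we see that $TA$ and $T^*A$ both have the form
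\be\label{F3}
\sum_{n\ge0}\int U_n(A\circ\tau_t),
\ee
where the integral is against a probability measure on the times $(t_1,\dots,t_n,t)$.

\begin{proposition}
We have
\be\label{G3}
U_n(y,z)\prec\vartheta^nw_d(y-z),\qquad U_nh_0\prec\vartheta^nw_{d-1}.
\ee
Consequently, for $A\in\bigcap_rL^r(\Omega;\ell_p)$,
\be\label{H3}
A\prec a\quad\text{implies}\quad TA,\ T^*A\prec w_d*a .
\ee
For deterministic $f\in\ell_p$,
\be\label{I3}
Tf(y),\ T^*f(y)\prec\sum_{j\ge0}2^{-jd}\big\|\one_{\{|\cdot-y|_\infty<2^{j+1}\}}\bar Tf\big\|_2 .
\ee
\end{proposition}
\begin{proof}
Replace $\Pi$ by $\Pi_m$. For $z\ne y$, the first bound in (\ref{G3}) follows from (\ref{E3}) with $A$ supported at $z$, together with Lemma 3.1 and (\ref{C3}). For $z=y$ it follows from the $\ell_2$ bound. Strong convergence and Fatou's lemma allow us to let $m\to0$. Then (\ref{H3}) follows from (\ref{F3}).

By (\ref{C2}), $U_n(h_{z+\mathbf e_i}-h_z)=U_n(\cdot,z)\mathbf e_i$. Also $U_nh_z(y)\to0$ as $z\to\infty$, since $h_z\to0$ weakly in $\ell_p$. Summing along a coordinate ray from $0$ that points away from $y$ gives the second bound in (\ref{G3}).

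Both sides of (\ref{I3}) are continuous on $\ell_p$, so we may take $f\in\ell_2$. Applying $Q$ to $Tf=\Pi f+\Pi K\bb Tf$ and iterating, we get
\be\label{J3}
Tf=\sum_{n\ge0}(\Pi QK\bb)^n\bar Tf .
\ee
The same holds for $T^*$ with $K^*$. The $n$th term is an average over times of $W\bar Tf$, with $W=\Pi Q\bb_1\cdots\Pi Q\bb_n$. Again replace $\Pi$ by $\Pi_m$. By (\ref{D3}) and Lemma 3.3,
\[
W(\one_S\bar Tf)(y)=\sum\int W'\big(e_\xi\hat M(\xi)Y_\xi\big)(y)\,d\xi,\qquad Y_\xi=Q[e_{-\xi},W''(\chi_S\bar Tf)].
\]
By Lemma 3.2(ii), (iii) and (\ref{C3}), this is $\prec\vartheta^n2^{-jd}\|\one_S\bar Tf\|_2$. The value of $\bar Tf$ at $y$ itself is handled by Lemma 3.2(i). Sum over $S$, let $m\to0$, and sum over $n$.
\end{proof}

Taking the expectation of the equation for $Tf$, and using (\ref{J3}), gives $\Pi q\bar Tf=\Pi f$. Here $q$ is the convolution operator
\[
q=I-\sum_{n\ge0}E\,\bb(\Pi QK\bb)^n .
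\]
Let $\hat\na(\xi)$ be the vector with entries $e^{i\xi_j}-1$. Since $\bar T=\Pi\bar T$, the symbol of $\bar T$ is $\hat\na\hat\na^*/\sigma$, where $\sigma=\hat\na^*\hat q\hat\na$. By (\ref{L2}) the function $\sigma$ is real and even, $\sigma\ge(1-\beta)|\hat\na|^2$, and
\be\label{K3}
\Gamma_\ve(x)=\int_{\mathbb T^d}\frac{1-\cos\xi\cdot x}{\sigma(\xi)}\,d\xi .
\ee

\begin{proposition}
The differences of $\hat q$ of order $d+1$ satisfy $\|\Delta_\theta^{d+1}\hat q\|_{L^\infty}\le C|\theta|^d$.
\end{proposition}
\begin{proof}
Consider the $n$th term of $q$, with fixed times and with $\Pi_m$ in place of $\Pi$. Its symbol is $E(We_\xi)(0)$, where $W=\bb_0\Pi_mQ\bb_1\cdots\Pi_mQ\bb_n$. By Lemma 3.3 its difference of order $d+1$ is a sum of terms $E(W'MQW''e_\xi)(0)$. By stationarity such a term equals
\[
\sum_zE\{Y(0)^TM(-z)X(z)\},\qquad X=QW''e_\xi,\quad Y=Q(W')^Te_{-\xi}.
\]
For any entry of $X$ and any entry of $Y$, the matrix $E\{X(z)Y(z')\}$ is a function $c(z-z')$. By Lemma 3.2(ii) it defines a bounded form on $\ell_2$. Hence $\|\hat c\|_{L^\infty}\le C\ga_{n'}\ga_{n''}|W'||W''|$, where $n',n''$ are the lengths of $W',W''$. By Parseval's identity and (\ref{C3}), the difference is at most $C\vartheta^n|\theta|^d$. The symbols converge in $L^2$ as $m\to0$, so the bound persists, and we sum over $n$.
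\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Replacing $q$ by its symmetric part does not change $\sigma$. So we may assume that $\hat q(\xi)$ is Hermitian and $\hat q(-\xi)=\overline{\hat q(\xi)}$. By Proposition 3.2 and Jackson's theorem \cite{nik}, there are trigonometric polynomials $\hat q_R$ of degree at most $R$, with the same symmetries, such that $\|\hat q-\hat q_R\|_{L^\infty}\le CR^{-d}$. Bernstein's inequality, applied to the dyadic differences of these polynomials, gives
\be\label{L3}
|\pa^j\hat q_R|\le C\ \ (j<d),\qquad|\pa^d\hat q_R|\le C\log R,\qquad|\pa^{d+1}\hat q_R|\le CR .
\ee
In particular $\hat q$ is continuous, and $\sigma(\xi)=\xi\cdot\hat q(0)\xi+o(|\xi|^2)$. By (\ref{L2}), $\hat q(0)$ is therefore the homogenized matrix $\mathbf a_\ve$.

Put $\sigma^0=\hat\na^*\hat q(0)\hat\na$ and $\Xi=1/\sigma-1/\sigma^0$. Define $\sigma_R,\sigma_R^0,\Xi_R$ in the same way from $\hat q_R$, for $R$ large. Then $|\Xi-\Xi_R|\le CR^{-d}|\xi|^{-2}$. Write
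\[
\hat q_R(\xi)-\hat q_R(0)=\sum_j\sin\xi_j\,\pa_j\hat q_R(0)+\tilde q(\xi).
\]
The sum contributes to $\sigma_R-\sigma_R^0$ an even trigonometric polynomial of bounded degree and with bounded coefficients. It is $O(|\xi|^3)$, and therefore $O(|\xi|^4)$. The remainder satisfies $|\pa^j\tilde q|\le C\La(R)|\xi|^{2-j}$ for $j\le2$. Using (\ref{L3}) in the Leibniz rule, we obtain
\begin{align*}
|\pa^j\Xi_R|&\le C\La(R)|\xi|^{-j}&&\text{for }|\xi|\le2/R,\ j\le d+1,\\
|\pa^{d+1}\Xi_R|&\le C\left\{\La(R)|\xi|^{-d-1}+|\xi|^{-3}\log R+|\xi|^{-2}R\right\}&&\text{for all }\xi .
\end{align*}
The last two terms in the second line bound the contributions that contain $\pa^d\hat q_R$ or $\pa^{d+1}\hat q_R$. Choosing $R=1/|\xi|$ shows that $|\Xi(\xi)|\le C\La(1/|\xi|)$.

Now take $R=|x|$, and split $\int e^{i\xi\cdot x}\Xi\,d\xi$ by a smooth cutoff at $|\xi|\simeq1/R$. The inner part is $O(\cE(x))$. In the outer part we replace $\Xi$ by $\Xi_R$, at a cost $CR^{-d}\int_{|\xi|>1/R}|\xi|^{-2}d\xi\le C\cE(x)$. Then $d+1$ integrations by parts bound it by $CR^{-d-1}\cdot R\La(R)$. Hence $\int e^{i\xi\cdot x}\Xi\,d\xi=O(\cE(x))$.

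It remains to treat (\ref{K3}) with $\sigma^0$ in place of $\sigma$. Since $\sigma^0$ is even and analytic, the $j$th derivatives of $1/\sigma^0-1/(\xi\cdot\mathbf a_\ve\xi)$ near $0$ are $O(|\xi|^{-j})$. The corresponding kernel is $O(w_d)$, so this integral equals a constant, minus $G_\ve(x)$, plus $O(|x|^{-d})$. This proves (\ref{E1}). For $d\ge3$, letting $x\to\infty$ gives $c_\ve=\int d\xi/\sigma=[h_0,\bar Th_0]$, as claimed.
\end{proof}

\section{Complex charges and proof of Theorem 1.2}
Fix $\rho_0\ge1$ and $N\ge0$. For $|\rho|\le\rho_0$ we split the field of a charge into a near part and a far part,
\be\label{A4}
k=\rho h_0\one_{\{|y|<N\}},\qquad f=\rho h_0-k .
\ee
We call $f$ a \emph{source} if it satisfies (\ref{E2}) with $t=1/4$. For $N$ large this holds for all $|\rho|\le\rho_0$. For $N=0$ it holds in a strip of $\rho$. If $f$ is a source then so is $sf$ for $-1\le s\le1$. We write $f_x=f(\cdot-x)$, $k_x=k(\cdot-x)$ and $R=|x|$.

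In this section constants may also depend on $\rho_0$ and $N$. Each arises from the constants of \S3 through boundedly many sums and products, so it is at most $C(\rho_0+N)^\nu$.

Since $u[h]=T_\cc h$ for a suitable $\cc$, the weighted $\ell_p$ bound for $T_\cc$ gives, almost surely,
\be\label{B4}
|u[f]|\le Cw_\al,\qquad|u[f-f_x]|\le C\{w_\al+w_\al(\cdot-x)\}.
\ee
This weak decay is enough to transfer (\ref{H3}) to the perturbed coefficients.

\begin{lem}
If $\|\cc\|\le\beta$ and $|\cc-\bb|\le C\{w_\al+w_\al(\cdot-x)\}$ almost surely, then (\ref{H3}) holds for $T_\cc$ and $T_\cc^*$, uniformly in $x$.
\end{lem}
\begin{proof}
We change $\bb$ to $\cc$ first on $\{|y|\le|y-x|\}$ and then on the complement. After a translation it suffices to show the following: if $T_1=T_{\cc_1}$ satisfies (\ref{H3}), and $\mathbf d=\cc_2-\cc_1$ satisfies $|\mathbf d|\le Cw_\al$, then $T_2=T_{\cc_2}$ satisfies (\ref{H3}). We may assume that $A\prec\one_{\{z\}}$. The resolvent identity gives
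\[
T_2=\sum_{j<2l}(T_1\mathbf d)^jT_1+(T_1\mathbf d)^lT_2(\mathbf dT_1)^l .
\]
As $w_d*w_\al$ is bounded, we have $\sum_{z'}w_d(y-z')w_\al(z')w_d(z'-z)\le Cw_d(y-z)$. This controls each term of the sum.

By (\ref{B2}), applying the map $a\mapsto w_d*(w_\al a)$ to the constant $1$ a fixed number $l$ of times gives a function bounded by $Cw_d$. Since $T_2$ is bounded from $L^r(\ell_1)$ to $L^r(\ell_\infty)$, the last term applied to $A$ is $\prec w_d(y)w_d(z)\le w_d(y-z)$. The proof for $T_\cc^*$ is the same.
\end{proof}

Call a function $J$ \emph{almost odd} if $|J(x)+J(-x)|\le C\cE(x)$.

\begin{lem}
If $f$ is a source and $\Theta\prec w_{2d-1}$ does not depend on $x$, then $E[\Theta,Tf_x]$ and $E[\Theta,T^*f_x]$ are almost odd.
\end{lem}
\begin{proof}
By (\ref{H3}) and (\ref{B2}), $k_x$ contributes $O(R^{-d})$. So we consider $h_x$ in place of $f_x$, with $R$ large. Let $\bar g=\bar Th_0$. By (\ref{G3}) and (\ref{C2}), $|\bar g|\le Cw_{d-1}$ and $|\na\bar g|\le Cw_d$. The Fourier transform of $\bar g$ is $\hat\na/\sigma$ with $\sigma$ even, so its components satisfy $\bar g_i(-y)=-\bar g_i(y-\mathbf e_i)$. Hence
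\be\label{C4}
|\bar g(z-x)+\bar g(z+x)|\le C(1+|z|)R^{-d}\quad\text{for }|z|\le R/2 .
\ee
Apply (\ref{I3}) to $h_x+h_{-x}$ at a point $y$ with $|y|\le R/4$. By (\ref{C4}), the scales $2^j\le R/8d$ contribute at most $C\sum2^{-jd/2}(|y|+2^j)R^{-d}$. The remaining scales contribute at most $C\sum2^{-jd}\La(2^j)^{1/2}$. Thus
\[
T(h_x+h_{-x})(y)\prec R^{-d}\{|y|+\La(R)\}\quad\text{for }|y|\le R/4 .
\]
Summing against $w_{2d-1}$ gives $O(\cE(x))$. For $|y|>R/4$ we use $Th_{\pm x}\prec w_{d-1}(\cdot\mp x)$, which gives $O(R^{2-2d})$. The proof for $T^*$ is the same.
\end{proof}

In two dimensions (\ref{B2}) would lose a logarithm on quadratic terms. The next lemma avoids this by using parity.

\begin{lem}
Let $d=2$. Let each of $g,g'$ be of the form $Tf$ or $T^*f$ for some source $f$, and put $A=B''(\om)[g,g']$. Then $TA,\ T^*A\prec w_2$.
\end{lem}
\begin{proof}
By (\ref{G3}) we have $U_nf\prec\vartheta^nw_1$, so $A\prec w_2$. The fields $g,g'$ are even, so $A$ is odd. Differentiating (\ref{F3}) term by term as in (\ref{B3}), and using (\ref{G3}), we find that
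\be\label{D4}
|[\psi,Dg]|\prec\|w_1\,(w_2*a)\|_2\quad\text{whenever }\psi\prec a .
\ee
The same holds for $g'$, and all these properties are preserved by time shifts.

Apply (\ref{E3}) to $U_n$ with $\Pi_m$ in place of $\Pi$. The variable $Y=[(W'')^Te_{-\xi},\chi_SA]$ is odd, so $EY=0$. In $DY$ the derivative falls on the chain, on $B''(\om)$, or on $g$ or $g'$. We estimate these terms by (\ref{A3}), (\ref{I2}) and (\ref{D4}) respectively. With (\ref{M2}) this gives
\[
Y\prec\ga_{n''}|W''|\,c_S,\qquad c_S=\big\|w_1\,\big(w_2*(\one_Sw_1)\big)\big\|_2 ,
\]
where $n''$ is the length of $W''$. Hence $U_n(\one_SA)(y)\prec\vartheta^n2^{-2j}c_S$.

By (\ref{B2}), $c_S\le C$ for all $S$. So the scales $2^j>|y|/8$ contribute $O(w_2(y))$. If $2^j\le|y|/8$, then $w_1\le C/|y|$ on $S$, and $w_2*\one_S(z)\le C(j+1)(1+2^{-j}|z-y|)^{-2}$. Treating $|z|\ge|y|/4$ and $|z|<|y|/4$ separately, we get
\[
c_S\le C(j+1)\left\{2^j|y|^{-2}+2^{2j}|y|^{-3}(\log|y|)^{1/2}\right\}.
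\]
The sum of $2^{-2j}c_S$ over these scales is again $O(w_2(y))$. The value of $A$ at $y$ contributes $\prec\vartheta^nw_2(y)$. Let $m\to0$ and use (\ref{F3}).
\end{proof}

Let $f,f'$ be sources, and let $\psi\prec\one_{\{|y|<N\}}$ be a random field not depending on $x$. We introduce the notation
\begin{gather*}
u^0=u[f],\qquad g=Tf,\qquad\bb^0=B'(\om+u^0),\\
\varphi=f'+\psi,\qquad\varphi^*=T_{\bb^0}^*\varphi,\qquad g^*=T^*f',\\
\cN(\om,u)=B(\om+u)-B(\om)-B'(\om)u .
\end{gather*}

\begin{lem}
We have $g,g^*,u^0,\varphi^*\prec w_{d-1}$, and $u^0-g,\ \varphi^*-g^*\prec w_d$. Moreover
\begin{align*}
\Theta_1&=\cN(\om,u^0)-\tfrac12B''(\om)[g,g]\prec w_{2d-1},\\
\Theta_2&=(\bb^0-\bb)\varphi^*-B''(\om)[g,g^*]\prec w_{2d-1}.
\end{align*}
\end{lem}
\begin{proof}
The bounds on $g$ and $g^*$ follow from (\ref{G3}). Writing $u^0=T_\cc f$, we have
\[
u^0-g=T_\cc(\cc-\bb)g,\qquad\varphi^*-g^*=T_{\bb^0}^*\{\psi+(\bb^0-\bb)g^*\}.
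\]
By (\ref{B4}), Lemma 4.1 and (\ref{B2}), both fields are $\prec w_{d-1}$. Next we use the identities
\be\label{E4}
u^0-g=T\cN(\om,u^0),\qquad\varphi^*-g^*=T^*\{\psi+(\bb^0-\bb)\varphi^*\}.
\ee
The arguments of $T$ and $T^*$ here are $\prec w_{2d-2}$. By Taylor's theorem,
\be\label{F4}
|\Theta_1|+|\Theta_2|\le C\Upsilon\left(|u^0-g|+|\varphi^*-g^*|+\Upsilon^2\right),
\ee
where $\Upsilon=|u^0|+|g|+|\varphi^*|\prec w_{d-1}$.

If $d\ge3$ then $2d-2>d$, so (\ref{H3}) and (\ref{B2}) show that the fields (\ref{E4}) are $\prec w_d$. If $d=2$ they are at first only $\prec w_2\log(2+|\cdot|)$. But then $\Theta_1,\Theta_2\prec w_{5/2}$ by (\ref{F4}), so $T\Theta_1,\ T^*\Theta_2\prec w_2$. With Lemma 4.3 this shows that the fields (\ref{E4}) are $\prec w_2$. In both cases (\ref{F4}) finishes the proof.
\end{proof}

\begin{proposition}
Let $u=u[f-f_x]$, $u^1=u[-f_x]$ and $v=u-u^0-u^1$. Then $\|v\|_2\prec\cE(x)^{1/2}$, and the function
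\be\label{G4}
J(x)=E[\varphi,u-u^0+Tf_x]
\ee
is almost odd.
\end{proposition}
\begin{proof}
Lemma 4.4 and translation give $u^1\prec w_{d-1}(\cdot-x)$. By (\ref{B2}),
\be\label{H4}
\sum_yw_{2d-2}(y)w_{2d-2}(y-x)\le\sum_yw_d(y)w_{2d-2}(y-x)\le C\cE(x).
\ee
Subtracting the equations (\ref{F2}) for $u^0$ and $u^1$ from that for $u$, we get
\[
v=T_\cc\{B(\om+u^0+u^1)-B(\om+u^0)-B(\om+u^1)+B(\om)\},
\]
with $\cc=\int_0^1B'(\om+u^0+u^1+sv)\,ds$. The expression in braces is at most $C|u^0||u^1|$. So the bound on $v$ follows from (\ref{H4}).

In the same way,
\[
u-u^0+Tf_x=T_{\bb^0}\{-(\bb^0-\bb)Tf_x+\cN(\om+u^0,u^1+v)\}.
\]
The expression in braces lies in $L^\infty(\ell_{p/2})\subset L^\infty(\ell_{p'})$, so we may transpose:
\be\label{I4}
J(x)=-E[(\bb^0-\bb)\varphi^*,Tf_x]+E[\varphi^*,\cN(\om+u^0,u^1+v)].
\ee
The field $B''(\om)[g,g^*]$ is odd and $Tf_x$ is even. Hence the first term is $-E[\Theta_2,Tf_x]$, which is almost odd by Lemma 4.2.

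For the second term we note that
\[
|\cN(\om+u^0,u^1+v)-\cN(\om,u^1)|\le C\left\{|u^1||v|+|v|^2+|u^0||u^1|^2\right\}.
\]
We have $\|\,|\varphi^*||u^1|\,\|_2\prec\cE(x)^{1/2}$ by (\ref{H4}), and $\|\varphi^*\|_\infty\le\|\varphi^*\|_p\prec1$. So the Schwarz inequality and (\ref{H4}) allow us to replace $\cN(\om+u^0,u^1+v)$ by $\cN(\om,u^1)$, at a cost $O(\cE(x))$. Since $\varphi^*-g^*\prec w_d$, by (\ref{H4}) we may then replace $\varphi^*$ by $g^*$ at the same cost. After translating by $-x$, what remains is
\[
E[T^*f'_{-x},\cN(\om,u[-f])].
\]
By parity, $\cN(\om,u[-f])$ can be replaced here by the field $\Theta_1$ belonging to the source $-f$. Lemma 4.2 shows that this term is almost odd too.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Suppose that $f$ in (\ref{A4}) is a source, and put $h=f-f_x\in\ell_2$. Since $\cC_\ve$ is even in $\rho$, (\ref{J2}) gives
\be\label{J4}
\cC_\ve(\rho,x)=e^{F(x)/\ve}E(X_kX_{-k_x}),\qquad F(x)=\int_0^1E[h,u[sh]]\,ds .
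\ee

We first expand $F$. Let $J_s$ be the function (\ref{G4}) with $sf$ in place of $f$ and with $\varphi=f$. The field $u[sh]-sTh=T\cN(\om,u[sh])$ lies in $L^\infty(\ell_{p'})$, and
\[
E[f,u[sh]-sTh]=E[f,u[sf]-sTf]+J_s(x).
\]
Translation by $-x$ followed by $\zeta\to-\zeta$ shows that $E[-f_x,u[sh]-sTh]$ is the same expression at $-x$. By Proposition 4.1,
\[
F(x)=\tfrac12[h,\bar Th]+2\int_0^1E[f,u[sf]-sTf]\,ds+O(\cE(x)).
\]
Now $h=\rho(h_0-h_x)-(k-k_x)$. So (\ref{L2}), (\ref{G3}) and (\ref{C4}) give
\[
\tfrac12[h,\bar Th]=\rho^2\Gamma_\ve(x)-2\rho[k,\bar g]+[k,\bar Tk]+O(R^{-d}).
\]
We conclude that
\be\label{K4}
\begin{gathered}
F(x)=\rho^2\Gamma_\ve(x)+2H(\rho)+O(\cE(x)),\\
H(\rho)=\int_0^1E[f,u[sf]-sTf]\,ds-\rho[k,\bar g]+\tfrac12[k,\bar Tk].
\end{gathered}
\ee

For (a), fix $\ve$ and $\rho_0$, and take $N\ge2$ so large that $f$ is a source for all $|\rho|\le\rho_0$. In the following estimates $C$ and $\nu$ may depend on $\ve$ and $\rho_0$, but not on $N$. We have $\|k\|_2^2\le C\log N$ and $\|k\|_{p'}\|f\|_p\le C$. Hence $|H|\le C\log N$, and $[k,u^0]$, $[k,u]$, $[k_x,u]$ are bounded by $C$. By (\ref{H2}), each moment of $X_k$, $X_{-k_x}$ and $X^0=\Psi_k(\om+u^0)$ is at most $CN^\nu$.

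By (\ref{K2}), (\ref{B4}) and Lemma 4.1,
\[
E(X_kX_{-k_x})=EX_k\,EX_{-k_x}+O(N^\nu R^{-d}).
\]
On the support of $k$ we have $u-u^0=u^1+v\prec N^\nu\cE(x)^{1/2}$. Expanding the exponential, and setting $\psi=\ve^{-1}kX^0$, we obtain
\[
EX_k=EX^0+\tilde J(x)+O(N^\nu\cE(x)),\qquad\tilde J(x)=E[\psi,u-u^0].
\]
Here $|\tilde J(x)|\le CN^\nu\cE(x)^{1/2}$. Also $\tilde J$ is almost odd, by Proposition 4.1 with $\varphi=\psi$ and Lemma 4.2 with $\Theta=\psi$. By symmetry, $EX_{-k_x}$ has the same expansion with $\tilde J(-x)$. Multiplying the two expansions, and using (\ref{J4}) and (\ref{K4}), we find for $|x|\ge CN^\nu$ that
\be\label{L4}
\left|e^{-\rho^2\Gamma_\ve(x)/\ve}\cC_\ve(\rho,x)-\tilde Z(\rho)^2\right|\le CN^\nu\cE(x),\qquad\tilde Z(\rho)=e^{H(\rho)/\ve}EX^0 .
\ee

The function $\tilde Z$ is holomorphic for $|\rho|<\rho_0$ and real for real $\rho$, and $\tilde Z(0)=1$. By (\ref{L4}) its square is even and does not depend on $N$ or $\rho_0$. So $\tilde Z$ is an even entire function. Theorem 1.1 now gives (\ref{F1}) with $Z_\ve(\rho)=e^{\rho^2c_\ve/2\ve}\tilde Z(\rho)$. If $d\ge3$ then $f\in\ell_2$ and $\frac12[f,\bar Tf]=\frac12\rho^2c_\ve-\rho[k,\bar g]+\frac12[k,\bar Tk]$. So (\ref{J2}) with $h=f$ shows that $Z_\ve(\rho)=\langle\Psi_f\Psi_k\rangle_\ve=\langle e^{\rho\phi(0)/\ve}\rangle_\ve$.

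For (b) take $N=0$. Then $f=\rho h_0$ is a source whenever $|\Im\rho|\le(\kappa^{-1}-\beta)\del/(4\|h_0\|_p)$. For $d\ge3$ we have $\kappa^{-1}-\beta=\la-\eta$. In this strip $\cC_\ve=e^{F/\ve}$ and $\tilde Z=e^{H/\ve}\ne0$. The error in (\ref{K4}) is at most $C(1+|\rho|)^\nu\cE(x)$, uniformly in $\ve\le\ve_0$. It is holomorphic and even in $\rho$, and vanishes at $0$. The Schwarz lemma supplies the factor $\rho^2$, and Theorem 1.1 gives (\ref{G1}).
\end{proof}

\section{Smooth potentials, the dipole gas and optimality}
The approximation below works because $\cC_\ve$ is only polynomially small or large in $|x|$, and the constants in (\ref{L4}) are polynomial in $N$.

\begin{proof}[Proof of Theorem 1.3]
Fix $\ve$ and $\rho_0$. Let $\chi$ be a real even Schwartz function whose Fourier transform has compact support and equals $1$ near $0$. Put $V_\del=V*\del^{-d}\chi(\cdot/\del)$. Then $V_\del$ is even and entire. The corresponding function $B_\del$ satisfies
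\[
\sup_{\R^d}\left(|B_\del-B|+\|B_\del'-B'\|\right)\le C_l\del^l\quad\text{for every }l .
\]
In the strip $|\Im\om|\le\del$, its derivatives are bounded by a constant times the corresponding suprema for $B$ on $\R^d$. So for small $\del$ it satisfies (\ref{A2}), with $\beta=1-\la/2$ and with $\beta_1$ independent of $\del$. Hence (\ref{L4}) holds for $V_\del$, with some function $\tilde Z_\del$ and with $C,\nu$ independent of $\del$. Since $\|h_0\one_{\{|y|\ge N\}}\|_p$ decays like a power of $N$, we may take $N\le C\del^{-C}$.

Let $\om_\del$ solve (\ref{D2}) for $B_\del$. The contraction property gives $\|\om_\del(y)-\om(y)\|_{L^2}\le C_l\del^l$. Now $\phi(x)-\phi(0)$ is a sum of at most $d|x|$ gradients, and by (\ref{H2}) its exponential moments grow at most polynomially in $|x|$. Therefore the function
\[
\Phi_x(\rho)=e^{-\rho^2\Gamma_\ve(x)/\ve}\cC_\ve(\rho,x)
\]
changes by at most $C_l|x|^C\del^l$ when $V$ is replaced by $V_\del$.

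Given $d'<d$ and a large $R$, take $\del=R^{-t}$. Choose $t>0$ so small that $N^\nu\le CR^{\min(1,d-d')/2}$, and then choose $l$ large. We obtain
\[
\Phi_x(\rho)=\tilde Z_\del(\rho)^2+O(R^{-d'})\quad\text{for }R\le|x|\le4R,\ |\rho|\le\rho_0 .
\]
As $R$ runs over powers of $2$ these annuli overlap. So $\Phi_x$ converges at the rate $|x|^{-d'}$ to an entire function. By Montel's theorem, applied to the functions $\tilde Z_\del$, this limit is the square of an entire function which equals $1$ at $0$. Theorem 1.1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
Dividing both $V$ and $\ve$ by $1+|a|$ leaves the measure unchanged, and brings us under (\ref{A1}) and (\ref{C1}). The measure has the symmetries of the square lattice, so the homogenized matrix is scalar. Thus (\ref{I1}) is (\ref{F1}) with $\rho=i\mu\ve$, and it is locally uniform in $\mu\in\C$. The function $\mathcal Z$ is real on $\R$ because $Z_\ve$ is even and real on $\R$. As $a\to0$ we can take $\la-\eta=1/2$ and $\del=\frac12\log(1/|a|)$. So the strip in Theorem 1.2(b) eventually covers $|\mu|\le\pi$, which gives the last claim.

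Now let $a\ge0$, and return to the normalization (\ref{H1}). Choose a real $h$ of finite support with $[h,\na\phi]=\phi(x)-\phi(0)$. On the torus, $\exp[a\sum\cos\na_j\phi(y)]$ is a combination of the exponentials $e^{i[n,\na\phi]}$, $n$ integer valued, with nonnegative coefficients. Gaussian integration shows that
\[
\mathcal L(\mu)=e^{\mu^2[h,\Pi_mh]/2}\langle e^{i\mu[h,\na\phi]}\rangle
\]
is a combination of the functions $e^{-\mu[n,\Pi_mh]}$ with nonnegative coefficients. Hence $|\mathcal L(\mu+it)|\le\mathcal L(\mu)$ for real $\mu,t$. This inequality survives the limits $L\to\infty$ and $m\to0$. Since $[h,\Pi h]\le C\La(|x|)$, it follows from (\ref{I1}) that for large $|x|$,
\[
|\mathcal Z(\mu+it)^2+O(\cE(x))|\le|x|^{Ct^2}\left|\mathcal Z(\mu)^2+O(\cE(x))\right| .
\]
Suppose $\mathcal Z(\mu)=0$. Letting $x\to\infty$, we get $\mathcal Z(\mu+it)=0$ whenever $Ct^2<2$. This is impossible for an entire function with $\mathcal Z(0)=1$. So $\mathcal Z$ has no real zeros, and it is positive on $\R$.
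\end{proof}

\begin{proposition}
For each $d\ge2$ there is a $V$ satisfying (\ref{A1}) and (\ref{C1}) for which the bound (\ref{G1}), with constant independent of $\ve\le1$, fails if $\cE(x)$ is replaced by any function that is $o(\cE(x))$.
\end{proposition}
\begin{proof}
For $d\ge3$ take $V(\om)=|\om|^2/2$. Then ${\rm Error}_\ve=G_\ve-G_0$, and
\[
|\hat\na(\xi)|^{-2}=|\xi|^{-2}+\tfrac1{12}|\xi|^{-4}\sum_j\xi_j^4+O(|\xi|^2).
\]
The middle term is homogeneous of degree $0$ and is not constant. Its Fourier transform is therefore homogeneous of degree $-d$, and does not vanish identically away from the origin. The remainder contributes $O(|x|^{-d-2})$.

For $d=2$ take the function (\ref{H1}) with $0<a<1$, divided by $1+a$. Then $B(\om)_j=b\om_j^3+O(|\om|^5)$ with $b>0$. Suppose the improved bound held. By Cauchy's formula, the coefficient of $\rho^4$ in $\ve\log\cC_\ve(\rho,x)$ would converge as $x\to\infty$ at a rate $o(\cE(x))$, uniformly in $\ve$. The same would then be true of its limit as $\ve\to0$. In that limit $\om\to0$, so by (\ref{F2}) and (\ref{J2}) the coefficient tends to $\frac b4\sum_{y,j}(h_0-h_x)_j(y)^4$. Summation by parts gives
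\[
\sum_{y,j}(h_0-h_x)_j^4=2\sum_{y,j}(h_0)_j^4+6\sum_{y,j}(h_0)_j^2(h_x)_j^2-8(G_0*\varsigma)(x),
\]
where $\varsigma=\sum_j\na_j^*(h_0)_j^3$.

One component of $h_x$ has modulus at least $c/R$ throughout the ball $|y|\le cR$. So the middle sum is at least $cR^{-2}\log R$, and it tends to $0$ by (\ref{H4}).

The function $\varsigma$ is $O(w_4)$, has sum zero, and is invariant under rotation by $\pi/2$. In $\sum_y\varsigma(y)\{G_0(x-y)-G_0(x)\}$ the terms with $|y|>R/2$ contribute $O(R^{-2})$. For $|y|\le R/2$ we replace $G_0$ by $-(2\pi)^{-1}\log|\cdot|$, at a cost $O(R^{-2})$, and average over the four rotations of $y$. By harmonicity the difference in braces becomes $O(|y|^4R^{-4})$. Thus $G_0*\varsigma(x)=O(R^{-2})$. The coefficient therefore differs from its limit by at least $c\,\cE(x)$ for large $|x|$, which is a contradiction.
\end{proof}

\end{document}
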